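\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\sF{\mathsf{F}}
\def\sD{\mathsf{D}}
\def\sa{\mathsf{a}}
\def\sbb{\mathsf{b}}
\def\sss{\mathsf{s}}
\def\bw{\mathbf{w}}
\def\ii{\mathrm{i}}
\def\eps{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[]{Exact asymptotics for corner polyhedra and 3-connected Schnyder labelings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

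\maketitle

\begin{abstract}
We prove that the numbers $p_n$ of corner polyhedra and $s_n$ of 3-connected Schnyder labelings of size $n$ satisfy
\[
p_n\sim\kappa\,(9/2)^n\,n^{-1-\pi/\arccos(9/16)},\qquad s_n\sim\kappa'\,(16/3)^n\,n^{-1-\pi/\arccos(22/27)},
\]
and we give explicit formulas for $\kappa\approx 4.20$ and $\kappa'\approx 285$. This settles a conjecture of Fusy, Narmanli and Schaeffer, who had determined the growth rates, and it shows that neither series is D-finite.

We also obtain asymptotic equivalents for the numbers refined by vertex colors, throughout the interior of their range. The polynomial exponent is then an explicit function of the color proportions. The proofs combine a local limit theorem for Markov-modulated walks in the quadrant with the solution of a boundary value problem for their harmonic functions.
\end{abstract}

\section{Introduction}\label{sec:intro}

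The subject of this article is the asymptotic enumeration of two families of three-dimensional shapes: the corner polyhedra of Eppstein and Mumford~\cite{EM} and the rigid orthogonal surfaces studied by Felsner~\cite{Fe}. Their combinatorial types are decorated planar maps, called \emph{polyhedral orientations} and (3-connected) \emph{Schnyder labelings} respectively.

Fusy, Narmanli and Schaeffer~\cite{FNS} encoded both kinds of maps by quadrant walks, using the bijection of Kenyon, Miller, Sheffield and Wilson~\cite{KMSW}. They deduced that the counting sequences satisfy $p_n^{1/n}\to9/2$ and $s_n^{1/n}\to16/3$. The steps available to these walks depend on the parity of the current point, so the theorem of Denisov and Wachtel~\cite{DW} does not apply, and asymptotic equivalents with unspecified constants were left as a conjecture~\cite[Sec.~4.2]{FNS}.

We recall the encodings in Section~\ref{sec:models}. In Section~\ref{sec:walks} we prove a local limit theorem for quadrant walks with finitely many modes, which also keeps track of additive counters and is uniform in the step weights. It is applied in Section~\ref{sec:enum}. Theorem~\ref{thm:main} proves the conjecture and gives the constants, Corollary~\ref{cor:dfinite} shows that the series are not D-finite, and Theorem~\ref{thm:refined} treats the enumeration by vertex colors. The computation of the constants occupies Section~\ref{sec:constants}. Figure~\ref{fig:table} summarizes the results.

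\begin{figure}[h]
\begin{center}\small\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|}\hline
 & polyhedral orientations & Schnyder labelings\\\hline\hline
growth rate (\cite{FNS}) & $9/2$ & $16/3$\\\hline
exponent $-1-\pi/\theta$ (Thm~\ref{thm:main}) & $\cos\theta=9/16$ & $\cos\theta=22/27$\\\hline
constant (Thm~\ref{thm:main}) & $\kappa\approx4.20$ & $\kappa'\approx285$\\\hline
angle for given proportions (Thm~\ref{thm:refined}) & $\cos\theta=\frac12+\frac{(1-2\alpha)(1-2\beta)(1-2\gamma)}{16\alpha\beta\gamma}$ & $\cos\theta=\frac{27\alpha\beta-4}{27(\alpha\beta)^{3/2}}$\\\hline
\end{tabular}
\end{center}
\caption{Asymptotic data of the two models.}\label{fig:table}
\end{figure}

The plan of Section~\ref{sec:walks} (harmonic function, survival estimate, gluing with the reversed walk) comes from~\cite{DW}. Barrier functions for walks in cones were used by Varopoulos~\cite{Va}. Denisov and Zhang~\cite{DZ} showed, for exit times of Markov chains, that a functional central limit theorem can replace the strong coupling used in~\cite{DW}. Modulated walks on a half-line were treated by Grama, Lauvergnat and Le~Page~\cite{GLL}. A recent preprint of Padhi~\cite{Pa} gives a local limit theorem for excursions of modulated walks in cones and applies it to conjectures on Young tableaux. We therefore claim no priority for the case without counters of Theorem~\ref{thm:llt}; our proof does not rely on~\cite{Pa}. Section~\ref{sec:constants} adapts to the bimodal setting the boundary value method of~\cite{FIM}, which Raschel~\cite{Ra} applied to discrete harmonic functions. For plane bipolar orientations, asymptotics with explicit constants were obtained in~\cite{BFR}.

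\section{Presentation of the two models}\label{sec:models}

\subsection{Definitions}
Consider a rooted Eulerian triangulation, with its vertices properly colored red, blue and green, and its faces properly colored light and dark, the outer one being light. Given an orientation, call a corner \emph{extremal} if its two edges are both ingoing or both outgoing. The orientation is \emph{polyhedral} if the outer triangle is a clockwise cycle, outer vertices have no extremal corner, inner vertices have exactly two, and all extremal corners lie in light faces. Let $p_n$ count these oriented maps with $n$ inner vertices, and $p_{a,b,c}$ those with $a$ red, $b$ blue and $c$ green inner vertices.

Consider next a rooted map with a simple hexagonal outer face and quadrangular inner faces. Its vertices are properly colored white and black, and the outer ones are labeled $R,G,B,R,G,B$ counterclockwise from the white root. A \emph{Schnyder labeling} colors the inner edges so that those at an outer vertex have the color of its label, and those around an inner vertex form three non-empty intervals, red, green and blue in clockwise order. Let $s_n$ count these labeled maps with $n$ inner faces, and $s_{a,b}$ those with $a+2$ white and $b+2$ black vertices (so that $n=a+b$). We write $s'_n$ and $s'_{a,b}$ when both $G$ vertices are required to have an inner edge. We write $\tilde s_n$ when the three white outer vertices are; the numbers $\tilde s_n$ count rigid orthogonal surfaces.

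\subsection{Encoding by tandem walks}
The walks below live on the points of $\Z^2$ whose two coordinates have the same parity. This parity, $e$ or $o$, is the \emph{mode} of the point. They use the \emph{SE step} $(1,-1)$ and \emph{face-steps}. In the \emph{$P$-model} the face-steps are the $(-i,j)$ with $i,j\ge0$ and $i+j$ even, where $j\geq1$ in mode $e$ and $i\geq1$ in mode $o$. In the \emph{$S$-model} they are, for $\ell,r\ge0$ and with multiplicity $\binom{\ell+r}{r}$, the steps $(-2\ell-2,2r+2)$ in both modes, $(-2\ell-1,2r+3)$ in mode $e$, and $(-2\ell-3,2r+1)$ in mode $o$.

\begin{prop}[{\cite[Secs.~2.3, 3.2, 4.1]{FNS}}]\label{prop:FNS}
The number $p_{a,b,c}$ counts the walks of the $P$-model in $\N^2$ from the origin to the $x$-axis having $a$ SE steps from mode $e$, $b$ SE steps from mode $o$, and $c$ face-steps. The number $s'_{a,b}$ counts the walks of the $S$-model in $\N^2$ from $(0,2)$ to $(2,0)$ having $a+1$ SE steps from mode $e$ and $b+1$ from mode $o$. Moreover, for $a,b\ge2$ and $n\ge 4$,
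\[
s_{a,b}=s'_{a,b}+s'_{a-1,b}+s'_{a,b-1}+s'_{a-1,b-1},\qquad s_n=s'_n+2s'_{n-1}+s'_{n-2},
\]
and $1+\sum_{n\ge2}\tilde s_nt^n=(1+3t+\sum_{n\ge2}s_nt^n)/(1+t)^3$.
\end{prop}

\subsection{Transfer matrices}\label{sec:transfer}
From now on we write $(x,y,e)$ for the point $(2x,2y)$ and $(x,y,o)$ for $(2x+1,2y+1)$, so that the quadrant becomes $\N^2\times\{e,o\}$. A displacement $(i,j)$ in these coordinates is recorded by $X^{-i}Y^j$. SE steps get weight $u$ from mode $e$ and $v$ from mode $o$, and face-steps of the $P$-model get weight $w$. With rows and columns indexed by the initial and final modes, the SE steps and the face-steps have generating matrices
\[
\sD=\begin{pmatrix}0&u/Y\\ v/X&0\end{pmatrix},\qquad
\sF_P=G\begin{pmatrix}Y&X\\ Y&X\end{pmatrix},\qquad
\sF_S=H\begin{pmatrix}1&1\\1&1\end{pmatrix},
\]
where $G=w/((1-X)(1-Y))$ and $H=XY/(1-X-Y)$. In both models $\det(I-\sF-\sD)=1-\Phi$, with
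\[
\Phi_P=\frac{uv}{XY}+G\,(X+Y+u+v),\qquad \Phi_S=\frac{uv}{XY}+H\Big(2+\frac uY+\frac vX\Big).
\]

The $P$-model has transfer matrix $M_P=\sF_P+\sD$. In the $S$-model only SE steps count towards the size, so we group the steps into \emph{blocks}, each made of a possibly empty run of face-steps followed by a SE step. The transfer matrix is then $M_S=(I-\sF_S)^{-1}\sD$. Along a run $x$ decreases and $y$ increases. Hence a block starting in the quadrant stays in it iff it ends in
\[
\mathcal Q_S=\{(x,y,j)\in\N^2\times\{e,o\}:\ x\ge1\text{ if }j=e\}.
\]
The walks counted by $s'_{a,b}$ begin and end with a SE step. Deleting the first step, we find that $s'_{a,b}$ counts walks in $\mathcal Q_S$ from $(0,0,o)$ to $(1,0,e)$ made of $a+b+1$ blocks, of which $a$ end in mode $o$.

\section{Modulated walks in the quadrant}\label{sec:walks}

\subsection{The local limit theorem}
Let $\cJ$ be a finite set of modes, let $m\ge0$ and $d=2+m$. A \emph{modulated walk} is a Markov chain $(Z_n,W_n,J_n)$ on $\Z^2\times\Z^m\times\cJ$ with $W_0=0$ which, from mode $i$, makes the step $s\in\Z^d$ and passes to mode $j$ with probability $\mu_{ij}(s)$. We call $W_n$ the \emph{counter}. The $\mu_{ij}(s)$ may depend continuously on a parameter in a compact metric space, and \emph{all constants and error terms in this section are uniform in the parameter}. We assume:
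\begin{itemize}
\item[(M1):] For all $i,j$ we have $\sum_s\mu_{ij}(s)>0$ and $\sum_s\mu_{ij}(s)e^{\delta|s|}\le C$, for some $\delta>0$.
\item[(M2):] If $\vartheta\in\R^d$ and reals $c,(c_j)$ satisfy $\vartheta\cdot s\equiv c+c_j-c_i \pmod{2\pi}$ whenever $\mu_{ij}(s)>0$, then $\vartheta\in2\pi\Z^d$.
\item[(M3):] Under the stationary law $\varpi$ of $J_n$, the mean step has the form $(0,\bar\bw)\in\R^2\times\R^m$.
\end{itemize}

Put $\Xi_n=(Z_n-Z_0,W_n-n\bar\bw)$. Solving the Poisson equation on $\cJ$ gives vectors $\chi_j$ such that $\Xi_n+\chi_{J_n}$ is a martingale. The stationary covariance $\hat\Sigma$ of its increments is positive definite, since all multiples of a null vector would satisfy the congruences in (M2). Write $g_A$ for the centered Gaussian density with covariance $A$. We use three classical facts about the unconstrained walk.
\begin{itemize}
\item[(F1):] $\bE|\Xi_n|^s\le C_s n^{s/2}$ for all $s\ge0$.
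\item[(F2):] Along any convergent sequence of parameters, $(\Xi_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}$ converges in law to the Brownian motion with covariance $\hat\Sigma$.
\item[(F3):] $n^{d/2}\,\bP(\Xi_n=\xi,J_n=j)=\varpi_j\,g_{\hat\Sigma}(\xi/\sqrt n)+o(1)$, uniformly in $\xi\in\Z^d-(0,n\bar\bw)$.
\end{itemize}
The first two are Burkholder's inequality and the martingale invariance principle~\cite{HH}. The third is Fourier inversion. Indeed, by (M2) and Wielandt's theorem, the matrix $(\sum_s\mu_{ij}(s)e^{\ii\vartheta\cdot s})_{ij}$ has spectral radius less than $1$ for $\vartheta\notin2\pi\Z^d$. Near $0$ it has a simple dominant eigenvalue $\exp(\ii\vartheta\cdot(0,\bar\bw)-\frac12\vartheta^{\top}\hat\Sigma\vartheta+O(|\vartheta|^3))$. Both statements are uniform by compactness.

Let $\Sigma$ be the upper left $2\times2$ block of $\hat\Sigma$, and $T$ its Schur complement (with $g_T=1$ if $m=0$). Define $\theta\in(0,\pi)$, $\nu>1$, and functions $L,U$ on the quadrant by
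\[
\cos\theta=\frac{-\Sigma_{12}}{\sqrt{\Sigma_{11}\Sigma_{22}}},\quad \nu=\frac\pi\theta,\quad
L(x,y)=\frac1{\sin\theta}\Big(\frac{x}{\sqrt{\Sigma_{11}}}+\frac{e^{\ii\theta}y}{\sqrt{\Sigma_{22}}}\Big),\quad U=\im (L^\nu).
\]
The linear map $L$ turns $\Sigma$ into the identity and the quadrant into the wedge $K=\{0\le\arg z\le\theta\}$.

Let $\tau$ be the first time at which $Z_n\notin\N^2$. A function $V$ on $\N^2\times\cJ$ is \emph{harmonic} if $\cK V=V$, where $\cK V(z,i)=\bE_{z,i}[V(Z_1,J_1);\tau>1]$. The \emph{reversed walk}, given by $\mu^*_{ji}(-s)=\varpi_i\mu_{ij}(s)/\varpi_j$, satisfies (M1)--(M3) with the same $\hat\Sigma$; its attributes carry a star. Finally, let $\jp z=1+|z|$ and
\[
q_n(z,i;z',j;\bw)=\bP_{z,i}(Z_n=z',\ J_n=j,\ W_n=\bw,\ \tau>n).
\]

\begin{thm}\label{thm:llt}
There is a unique harmonic function $V$ such that
\begin{equation}\label{eq:VU}
V(z,i)=U(z)+O(\jp z^{\nu-1/2}).
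\end{equation}
It is nonnegative and depends continuously on the parameter. For fixed $z,z'\in\N^2$, and uniformly in $\bw\in\Z^m$,
\[
n^{\nu+d/2}\,q_n(z,i;z',j;\bw)=\frac{2^{1-\nu}\,\varpi_j}{\pi\,\Gamma(\nu)\sqrt{\det\Sigma}}\;V(z,i)\,V^*(z',j)\;g_T\Big(\frac{\bw-n\bar\bw}{\sqrt n}\Big)+o(1).
\]
The left-hand side is at most $C\jp z^\nu\jp{z'}^\nu$ for all $n,z,z',\bw$.
\end{thm}

\begin{rk}\label{rk:pos}
By \eqref{eq:VU}, $V(k,k,j)>0$ for large $k$. Hence $V(z,i)>0$ as soon as the walk can go from $(z,i)$ to arbitrarily far diagonal points without leaving the quadrant.\dotfill
\end{rk}

\subsection{The harmonic function}

\begin{lem}\label{lem:V}
There is a harmonic function $V\ge0$ satisfying \eqref{eq:VU}. Moreover $\bE_{z,i}[U(Z_n);\tau>n]\le C\jp z^\nu$ for all $n$.
\end{lem}

\begin{proof}
We apply $L$, so that the walk lives in $K$, $\Sigma=I$, and $U=r^\nu\sin\nu\varphi$ in polar coordinates. In this proof $\chi_j$ denotes the planar part of the corrector. Let $\delta M=Z_1-Z_0+\chi_{J_1}-\chi_{J_0}$, which is centered in every mode. A second Poisson equation gives symmetric matrices $\Psi_j$ with
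\[
\bE_j[\delta M\,\delta M^\top+\Psi_{J_1}]=I+\Psi_j.
\]
Let $f$ be smooth on the plane, with derivatives of order $k\le3$ that are $O(\jp z^{\nu-k})$. Put $\tilde f(z,j)=f(z+\chi_j)+\frac12\operatorname{tr}(\Psi_j\nabla^2f(z))$. Taylor's formula and (M1) give
\begin{equation}\label{eq:taylor}
\tilde f=f+O(\jp z^{\nu-1}),\qquad \bE_{z,j}\tilde f(Z_1,J_1)-\tilde f(z,j)=\tfrac12\Delta f(z)+O(\jp z^{\nu-3}).
\end{equation}

Let $g=r^{\nu-1/2}\cos((\nu-\frac14)(\varphi-\frac\theta2))$. On a wedge $K'$ slightly wider than $K$ on both sides, we have $\Delta U=0$, $g\ge cr^{\nu-1/2}$ and $\Delta g\le-cr^{\nu-5/2}$, with $c>0$. Using cut-off functions, extend $U\pm g$ from $K'\cap\{r\ge1\}$ to functions $f_\pm$ as above. For large $z\in K$, \eqref{eq:taylor} yields
\[
\pm\big(\bE_{z,j}\tilde f_\pm(Z_1,J_1)-\tilde f_\pm(z,j)\big)\le-c'|z|^{\nu-5/2}.
\]
We now account for the killing. If $Z_1\notin K$ and $|Z_1-z|\le|z|^{1/4}$, then $Z_1\in K'$ and $|U(Z_1)|\le C|z|^{\nu-3/4}$. So $g$ dominates at $Z_1$, and $\pm\tilde f_\pm(Z_1,J_1)\ge0$. Longer jumps contribute $o(|z|^{\nu-5/2})$ by (M1). Therefore
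\[
\pm(\cK\tilde f_\pm-\tilde f_\pm)\le C\mathbf 1_B,
\]
where $B$ is the set of states with $|z|\le r_0$, for some constant $r_0$.

By (F2) there is an $n_0$ such that $\bP_{z,j}(\tau\le n_0)\ge1/3$ on $B$. Hence the expected number $N_B=\sum_{n\ge0}\cK^n\mathbf 1_B$ of visits to $B$ before $\tau$ is at most $3n_0$, and $\cK N_B=N_B-\mathbf 1_B$. For $C'$ large, the functions $F_\pm=\tilde f_\pm\pm C'(1+N_B)$ thus satisfy
\[
\cK F_+\le F_+,\qquad \cK F_-\ge F_-,\qquad F_-\le U\le F_+,\qquad F_\pm=U+O(\jp z^{\nu-1/2}).
\]
The sequence $\cK^nF_+$ decreases to a function $V\ge0$ with $F_-\le V\le F_+$, which is harmonic by dominated convergence. Finally, $\cK^nU\le F_+$.
\end{proof}

\subsection{Survival estimates}

\begin{lem}\label{lem:surv}
We have $\bP_{z,i}(\tau>n)\le C\jp z^\nu n^{-\nu/2}$. For fixed $z$ and $s\ge0$,
\begin{equation}\label{eq:mom}
\bE_{z,i}[(1+|\Xi_n|)^s;\tau>n]=O(n^{(s-\nu)/2}).
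\end{equation}
\end{lem}

\begin{proof}
Write $b(n)=\bP_{z,i}(\tau>n)$. By (F2) there are $\eta>0$ and $n_0$ such that, for $n\ge n_0$, a walk started within distance $\eta\sqrt n$ of an axis survives $n$ steps with probability at most $2^{-1-\nu/2}$. At all other points of the quadrant $U\ge c\,n^{\nu/2}$, since $U$ is at least a constant times the $\nu$th power of the distance to the boundary. The Markov property at time $n$ and Lemma~\ref{lem:V} give
\[
b(2n)\le2^{-1-\nu/2}\,b(n)+C\jp z^\nu n^{-\nu/2}\qquad(n\ge n_0).
\]
Iterating, and using that $b$ is nonincreasing, we get the first claim.

Let $s\ge\nu+1$. Cut $\Xi_n$ into its increments between the times $2^l\le n$. The increment starting at time $2^l$ contributes only if $\tau>2^l$. By (F1) and Minkowski's inequality,
\[
\|\Xi_n\mathbf 1_{\tau>n}\|_s\le C+C\sum_{2^l\le n}2^{l/2}\,b(2^l)^{1/s}=O(n^{(1-\nu/s)/2}).
\]
This proves \eqref{eq:mom} for such $s$. Smaller values follow by H\"older's inequality.
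\end{proof}

Taking $s=\nu-1/2$, we see that any harmonic function satisfying \eqref{eq:VU} also satisfies
\begin{equation}\label{eq:Vlim}
\bE_{z,i}[U(Z_n);\tau>n]=V(z,i)+O(n^{-1/4}).
\end{equation}
This proves that $V$ is unique. As the left-hand side is continuous in the parameter, so is $V$.

\subsection{Local estimates}
Run independently the walk from $(z,i)$ and the reversed walk from $(z',j)$. For $N=n-2\ell\geq 1$, reversing the last $\ell$ steps of a path gives
\begin{equation}\label{eq:glue}
q_n(z,i;z',j;\bw)=\varpi_j\,\bE\Big[\frac{q_N(Z_\ell,J_\ell;Z^*_\ell,J^*_\ell;\bw-W_\ell+W^*_\ell)}{\varpi_{J^*_\ell}};\ \tau>\ell,\ \tau^*>\ell\Big].
\end{equation}
With $\ell=\lfloor n/3\rfloor$ and (F3), this yields
\begin{equation}\label{eq:upper}
q_n(z,i;z',j;\bw)\le Cn^{-d/2}\,\bP_{z,i}(\tau>n/3)\,\bP_{z',j}(\tau^*>n/3).
\end{equation}
By Lemma~\ref{lem:surv}, the last assertion of Theorem~\ref{thm:llt} follows.

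Let $\mathsf q(\zeta,\zeta',\omega)$ be the density at time $1$, at the point $(\zeta',\omega)$, of the Brownian motion with covariance $\hat\Sigma$ started at $(\zeta,0)$ and killed when its first two coordinates leave the quadrant. The last $m$ coordinates are a linear image of the first two plus an independent Brownian motion with covariance $T$. Hence $\mathsf q=\mathsf q_0(\zeta,\zeta')\,g_T(\omega-A(\zeta'-\zeta))$ for some matrix $A$. With $L\zeta=re^{\ii\varphi}$ and $L\zeta'=r'e^{\ii\varphi'}$, the heat kernel of the wedge~\cite{BS} is
\[
\mathsf q_0(\zeta,\zeta')=\frac{2\,e^{-(r^2+r'^2)/2}}{\theta\sqrt{\det\Sigma}}\sum_{k\ge1}I_{k\nu}(rr')\sin(k\nu\varphi)\sin(k\nu\varphi').
\]
For $x\le1$ the Bessel function satisfies $I_\mu(x)=(x/2)^\mu(1+O(x^2))/\Gamma(\mu+1)$, uniformly in $\mu>0$. Using this when $rr'\le1$, and the boundedness of $\mathsf q_0$ otherwise, we obtain for all $\zeta,\zeta'$
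\begin{equation}\label{eq:BM}
\mathsf q_0(\zeta,\zeta')=c_\nu\,U(\zeta)U(\zeta')+O\big(|\zeta|^\nu|\zeta'|^\nu(|\zeta|+|\zeta'|)\big),\qquad c_\nu=\frac{2^{1-\nu}}{\pi\Gamma(\nu)\sqrt{\det\Sigma}}.
\end{equation}

\begin{lem}\label{lem:bulk}
Uniformly in $\bw$, and in $z,z'\in\N^2$ such that $z/\sqrt n$ and $z'/\sqrt n$ stay bounded,
\[
n^{d/2}q_n(z,i;z',j;\bw)=\varpi_j\,\mathsf q\Big(\frac z{\sqrt n},\frac{z'}{\sqrt n},\frac{\bw-n\bar\bw}{\sqrt n}\Big)+o(1).
\]
\end{lem}

\begin{proof}
Passing to a subsequence, we may assume that the parameter converges and that the three arguments of $\mathsf q$ tend to $\zeta,\zeta',\omega$, with $\omega$ possibly infinite. If $\omega$ is infinite, both sides tend to $0$, by (F3). They also do if $\zeta$ or $\zeta'$ is on an axis, by \eqref{eq:upper} and (F2).

In the remaining case, write $q_n$ as the unconstrained probability minus the contribution of the paths with $\tau\le n$. After time $\tau$, such a path must make a prescribed displacement in $l=n-\tau$ steps, and the planar part of this displacement has length at least $c\sqrt n$. One of the two halves of these $l$ steps covers half of that length. Applying (F1) to this half and (F3) to the other, we bound the probability by
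\[
Cl^{-d/2}(l/n)^{(d+1)/2}=Cn^{-d/2}(l/n)^{1/2}.
\]
So the paths with $\tau>(1-\delta)n$ contribute $O(\sqrt\delta\,n^{-d/2})$.

For $\tau\le(1-\delta)n$, apply (F3) to the last $n-\tau$ steps. By (F2), the rescaled exit time and exit point converge in law to the Brownian ones, $\mathsf t$ and $\mathsf b\in\R^d$, since a Brownian motion crosses a line as soon as it hits it. Letting $\delta\to0$, we find that $n^{d/2}q_n/\varpi_j$ tends to
\[
g_{\hat\Sigma}(\zeta'-\zeta,\omega)-\bE\big[g_{(1-\mathsf t)\hat\Sigma}((\zeta',\omega)-\mathsf b);\ \mathsf t<1\big],
\]
which is $\mathsf q(\zeta,\zeta',\omega)$ by the strong Markov property.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:llt}]
Fix $\eps\in(0,1/3)$ and use \eqref{eq:glue} with $\ell=\lfloor\eps n\rfloor$. Put $\rho=(\jp z+|\Xi_\ell|)/\sqrt N$, and define $\rho^*$ likewise. By \eqref{eq:mom},
\begin{equation}\label{eq:rho}
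\bE[\rho^s;\tau>\ell]=O(\eps^{(s-\nu)/2}\,n^{-\nu/2}),
\end{equation}
with a constant independent of $\eps$, and the same holds for $\rho^*$.

In \eqref{eq:glue} we may replace $N^{d/2}q_N/\varpi_{J^*_\ell}$ by $\mathsf q$ at a cost $o(n^{-\nu})$. Indeed, Lemma~\ref{lem:bulk} applies on $\{\rho,\rho^*\le a\}$ for any fixed $a$, and the survival event has probability $O_\eps(n^{-\nu})$. Both functions are bounded, so by \eqref{eq:rho} the complement contributes $O_\eps(n^{-\nu}/a)$.

Next, by \eqref{eq:BM} and since $g_T$ is bounded and Lipschitz, the resulting value of $\mathsf q$ equals
\[
c_\nu N^{-\nu}\,U(Z_\ell)U(Z_\ell^*)\,g_T\Big(\frac{\bw-n\bar\bw}{\sqrt N}\Big)+O\big((\rho\rho^*)^\nu(\rho+\rho^*)\big).
\]
By \eqref{eq:rho}, the error term contributes $O(\sqrt\eps\,n^{-\nu})$. By \eqref{eq:Vlim}, the product $U(Z_\ell)U(Z^*_\ell)$ contributes $V(z,i)V^*(z',j)+o(1)$. It remains to let $n\to\infty$ and then $\eps\to0$.
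\end{proof}

\section{Enumerative results}\label{sec:enum}

\subsection{Application to the two models}\label{sec:tilt}
Write $\partial_X$ for $X\,\partial/\partial X$, and similarly for the other variables. Take positive $X,Y,u,v,w$, with $X,Y<1$ in the $P$-model and $X+Y<1$ in the $S$-model, such that
\begin{equation}\label{eq:crit}
\Phi=1,\qquad \partial_X\Phi=\partial_Y\Phi=0.
\end{equation}
Then $2H<1$ in the $S$-model, so the series in $M$ converge near this point. Also $\det(I-M)=0$ and $\operatorname{tr}M<1$, so the Perron eigenvalue $\lambda$ of $M$ equals $1$. Let $(r_e,r_o)$ be a positive right eigenvector. Multiplying the terms of $M_{ij}$ by $r_j/r_i$ defines a modulated walk, in which a path from $(x,y,i)$ to $(x',y',j)$ has probability
\begin{equation}\label{eq:tilt}
(\text{its weight})\cdot X^{x-x'}Y^{y'-y}\,r_j/r_i.
\end{equation}
As counters we take the numbers of SE steps from mode $e$ and from mode $o$ in the $P$-model ($m=2$), and only the first of these in the $S$-model ($m=1$). They may also be omitted ($m=0$).

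The drift and the covariance are the gradient and the Hessian of $\log\lambda$ in the variables $-\log X$, $\log Y$, $\log u$, $\log v$. Locally $\lambda-1$ is $\Phi-1$ times a smooth positive function. Since $\lambda$ is homogeneous of degree $1$ in the weights, this function has value $1/\Theta$ at our point, where $\Theta=(\partial_u+\partial_v+\partial_w)\Phi$. Thus (M3) holds, the two kinds of SE steps have frequencies $\partial_u\Phi/\Theta$ and $\partial_v\Phi/\Theta$, and
\[
\Sigma_{11}=\partial_X^2\Phi/\Theta,\qquad \Sigma_{22}=\partial_Y^2\Phi/\Theta,\qquad\Sigma_{12}=-\partial_X\partial_Y\Phi/\Theta.
\]

Condition (M1) is clear. For (M2), the transitions from $e$ to $e$ include all displacements in a translated quadrant, with no change of the counter. This forces $c$ and the planar part of $\vartheta$ to vanish modulo $2\pi$. In the $P$-model, a face-step from $e$ to $o$ then gives $c_e\equiv c_o$, and the two SE steps show that the other entries of $\vartheta$ vanish. In the $S$-model a block from $o$ to $o$ does so.

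Theorem~\ref{thm:llt} therefore applies. For the $S$-model, the domain $\mathcal Q_S$ becomes the quadrant once $x$ is shifted by one in mode $e$, which affects neither $\hat\Sigma$ nor \eqref{eq:VU}.

In both models there are quadrant walks
\[
(1,0,e)\to(0,2k,e)\to(k,k,e)\to(2k,0,e)\to(0,1,e)\to(1,0,e)
\]
for all $k\geq 1$, in which single face-steps alternate with runs of SE steps. The point $(0,0,o)$ leads to $(1,0,e)$, and in the $P$-model $(0,0,e)$ leads to $(0,2k,e)$. By Remark~\ref{rk:pos}, $V$ is positive at the starting point of our walks, and $V^*(1,0,e)>0$.

It remains to solve \eqref{eq:crit}. We put $q=uv/(XY)$; the following identities are checked by substitution.

\smallskip\noindent\emph{The $P$-model.} Let $\alpha+\beta+\gamma=1$ with $\alpha,\beta,\gamma<1/2$. Write $\bar\alpha=1-2\alpha$, and similarly $\bar\beta,\bar\gamma$. Take
\begin{equation}\label{eq:parP}
X=Y=\bar\gamma,\qquad u=\frac{2\alpha\bar\beta\bar\gamma}{\bar\alpha},\qquad v=\frac{2\beta\bar\alpha\bar\gamma}{\bar\beta},\qquad w=\frac{2\gamma\bar\alpha\bar\beta}{\bar\gamma}.
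\end{equation}
Then $q=4\alpha\beta$, $GX=(q-\bar\gamma)/(2\gamma)$ and $G(2X+u+v)=1-q$, which gives \eqref{eq:crit}. Moreover $\Theta=(1-q)/\gamma$, the frequencies are $\alpha$ and $\beta$, and
\[
\partial_X^2\Phi=\partial_Y^2\Phi=\frac q\gamma,\qquad \partial_X\partial_Y\Phi=\frac q{2\gamma}+\frac{\bar\alpha\bar\beta\bar\gamma}{4\gamma^2},\qquad\text{so}\quad \cos\theta=\frac12+\frac{\bar\alpha\bar\beta\bar\gamma}{16\alpha\beta\gamma}.
\]

\smallskip\noindent\emph{The $S$-model.} Let $\alpha+\beta=1$ with $\alpha,\beta>1/3$. Take
\begin{equation}\label{eq:parS}
X=\frac{3\beta-1}2,\qquad Y=\frac{3\alpha-1}2,\qquad u=\frac{3\alpha Y^2}{2X},\qquad v=\frac{3\beta X^2}{2Y}.
\end{equation}
Then $X+Y=1/2$, $q=9\alpha\beta/4$, $H=2q-1$, and \eqref{eq:crit} holds. Moreover $\Theta=3(1-q)$, the frequencies are $\alpha$ and $\beta$, and
\[
\partial_X^2\Phi=6q\beta,\qquad\partial_Y^2\Phi=6q\alpha,\qquad\partial_X\partial_Y\Phi=6q-2,\qquad\text{so}\quad\cos\theta=\frac{27\alpha\beta-4}{27(\alpha\beta)^{3/2}}.
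\]

\subsection{Asymptotic enumeration}
For $0<\phi<\pi/3$, with $\theta=\pi-3\phi$ and $\nu=\pi/\theta$, define
\[
\Omega(\phi)=\int_0^\infty\Big(\frac{\sinh k\phi+\sinh2k\phi}{k\,\sinh k\pi\,\sinh k\theta}-\frac{3\phi}{\pi\theta k^2}\Big)dk,\qquad
\Lambda(\phi)=\frac{\nu^2\,\Gamma(\nu+1)}{\pi}\,e^{-3\Omega(\phi)}.
\]
Note that $\cos\phi=3/4$ gives $\cos\theta=9/16$, and $\cos\phi=2/3$ gives $\cos\theta=22/27$.

\begin{thm}[exact asymptotics]\label{thm:main}
Let $\nu_P=\pi/\arccos(9/16)$ and $\nu_S=\pi/\arccos(22/27)$. Then
\[
p_n\sim\kappa\,(9/2)^n\,n^{-1-\nu_P},\qquad s_n\sim\kappa'\,(16/3)^n\,n^{-1-\nu_S},\qquad\tilde s_n\sim(16/19)^3s_n,
\]
where
\[
\kappa=\frac{4725\sqrt7}{21296}\Big(\frac{1024}{6125}\Big)^{\nu_P}\Lambda\big(\arccos\tfrac34\big),\qquad
\kappa'=\frac{245\sqrt5}{216}\Big(\frac{19683}{137200}\Big)^{\nu_S}\Lambda\big(\arccos\tfrac23\big).
\]
\end{thm}

\begin{proof}[Proof, up to the values of the constants]
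Take equal proportions in \eqref{eq:parP} and \eqref{eq:parS}, and $m=0$. All weights are then equal to some $t$, and $X=Y=x_0$. The matrix $M$ is doubly stochastic, and $\Sigma_{11}=\Sigma_{22}=\sigma^2$. The values are listed in Figure~\ref{fig:data}. Put
\[
h_j(x,y)=x_0^{y-x}\,V(x,y,j),\qquad h^*_j(x,y)=x_0^{x-y}\,V^*(x,y,j),\qquad C_0=\frac{2^{-\nu}}{\pi\,\Gamma(\nu)\,\sigma^2\sin\theta}.
\]
By \eqref{eq:tilt} and Theorem~\ref{thm:llt}, the number of confined walks with $n$ steps (or blocks) from $(z,i)$ to $(z',j)$ is $(C_0\,h_i(z)h_j^*(z')+o(1))\,t^{-n}n^{-1-\nu}$.

For $p_n$ we sum over the endpoints $(x,0,e)$. The upper bound in Theorem~\ref{thm:llt} dominates the terms by $Cx_0^x(1+x)^\nu$, so the sum and the limit commute. For $s_n$ we use $n+1$ blocks and $s_n\sim(1+t)^2s'_n$. This proves the first two equivalents, with the positive constants
\begin{equation}\label{eq:kappa}
\kappa=C_0\,h_e(0,0)\sum_{x\ge0}h_e^*(x,0),\qquad \kappa'=\frac{(1+t)^2}{t}\,C_0\,h_o(0,0)\,h^*_e(1,0).
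\end{equation}
They are evaluated in Section~\ref{sec:constants}. The estimate for $\tilde s_n$ follows from the last identity of Proposition~\ref{prop:FNS}, because $(1+t)^{-3}$ is analytic in a disc of radius larger than $3/16$.
\end{proof}

\begin{figure}[h]
\begin{center}\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}\hline
 & $t$ & $x_0$ & $\Theta$ & $\sigma^2$ & $\cos\theta$ & $\cos\phi$ & $c_0$ & $R^2$\\\hline\hline
$P$-model & $2/9$ & $1/3$ & $5/3$ & $4/5$ & $9/16$ & $3/4$ & $1/5$ & $128/175$\\\hline
$S$-model & $3/16$ & $1/4$ & $21/16$ & $9/7$ & $22/27$ & $2/3$ & $5/14$ & $243/490$\\\hline
\end{tabular}
\end{center}
\caption{The two models at equal weights ($c_0$ and $R>0$ are used in Section~\ref{sec:constants}).}\label{fig:data}
\end{figure}

\begin{cor}\label{cor:dfinite}
The series $\sum p_nt^n$, $\sum s_nt^n$ and $\sum\tilde s_nt^n$ are not D-finite.
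\end{cor}

\begin{proof}
An integer sequence equivalent to $K\rho^nn^{\alpha}$, with $K>0$ and $\alpha$ irrational, does not have a D-finite series~\cite{BRS}. If $\theta/\pi$ were rational, then $2\cos\theta$ would be an algebraic integer. Neither $9/8$ nor $44/27$ is one.
\end{proof}

\subsection{Refined enumeration}

\begin{thm}[refined asymptotics]\label{thm:refined}
Let $n=a+b+c\to\infty$, with $(\alpha,\beta,\gamma)=(a,b,c)/n$ in a compact subset of the region $\alpha,\beta,\gamma<1/2$. Then, uniformly,
\[
p_{a,b,c}\sim\frac{\kappa_P(\alpha,\beta,\gamma)}{n^{2+\pi/\theta}}\prod_{\xi=\alpha,\beta,\gamma}\big((2\xi)^\xi(1-2\xi)^{1-2\xi}\big)^{-n},\qquad \cos\theta=\frac12+\frac{(1-2\alpha)(1-2\beta)(1-2\gamma)}{16\alpha\beta\gamma}.
\]
Let $n=a+b\to\infty$, with $(\alpha,\beta)=(a,b)/n$ in a compact subset of the region $\alpha,\beta>1/3$. Then, uniformly,
\[
s_{a,b}\sim\frac{\kappa_S(\alpha,\beta)}{n^{3/2+\pi/\theta}}\Big(\frac43\Big)^n\prod_{\xi=\alpha,\beta}\big(\xi^\xi(3\xi-1)^{3\xi-1}\big)^{-n},\qquad\cos\theta=\frac{27\alpha\beta-4}{27(\alpha\beta)^{3/2}}.
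\]
The functions $\kappa_P$ and $\kappa_S$ are positive and continuous.
\end{thm}

\begin{proof}[Proof for $p_{a,b,c}$]
Use \eqref{eq:parP} with $m=2$ and $\bw=(a,b)=n\bar\bw$. By \eqref{eq:tilt},
\[
p_{a,b,c}\,u^av^bw^c=\sum_{x\ge0}X^x\,q_n((0,0),e;(x,0),e;\bw).
\]
On the compact set $X$ stays away from $1$, so we can apply Theorem~\ref{thm:llt} term by term. The sum is equivalent to $\kappa_P\,n^{-\nu-2}$, where
\[
\kappa_P=c_\nu\,\varpi_e\,g_T(0)\,V(0,0,e)\sum_{x\geq 0}X^xV^*(x,0,e)
\]
is positive and continuous. Finally, $u^{-a}v^{-b}w^{-c}$ is the announced product.
\end{proof}

\begin{proof}[Proof for $s_{a,b}$]
Use \eqref{eq:parS} with $m=1$. The walks counted by $s'_{a,b}$ have $n+1$ blocks, and their counter $a$ differs from its mean by $O(1)$. Theorem~\ref{thm:llt} and \eqref{eq:tilt} give $s'_{a,b}\,u^av^b\sim K n^{-\nu-3/2}$, with $K$ positive and continuous in $\alpha$. With the same $u,v,K$, this also holds when $a$ or $b$ is decreased by one. Hence $s_{a,b}\sim(1+u)(1+v)s'_{a,b}$, and $u^{-a}v^{-b}$ is the announced exponential factor.
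\end{proof}

\begin{rk}
The coefficients vanish outside the closures of these regions. In the $P$-model, the first step is a face-step and two SE steps of the same kind are never consecutive, so $a\le b+c$ and $b\le a+c$. Each face-step increases $y-x$, while each SE step decreases it by one, so $c\le a+b$. For Schnyder labelings, $b\le2a$ is shown in~\cite[Sec.~3.3]{FNS}, and $a\le 2b$ follows by symmetry. We do not treat proportions tending to the boundary, and we do not evaluate $\kappa_P$ and $\kappa_S$ in closed form.\dotfill
\end{rk}

\section{Computation of the constants}\label{sec:constants}

In this section all weights equal $t$, and the notation is that of Figure~\ref{fig:data}. In particular $U(x,y)=\im(x+e^{\ii\theta}y)^\nu/(\sigma\sin\theta)^\nu$, which is symmetric in $x$ and $y$.

\subsection{Parametrization of the kernel}
Put $\sa=x_0/(X-x_0)$, $\sbb=x_0/(Y-x_0)$ and $\sss=\sa+\sbb$. The curve $\Phi=1$ becomes
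\[
7\sa\sbb=(8\sss-3)(\sss+1)\quad(P\text{-model}),\qquad 10\sa\sbb=(27\sss+8)(\sss+1)\quad(S\text{-model}).
\]
In both cases this is the ellipse $(\sa+c_0)^2+2\cos\theta\,(\sa+c_0)(\sbb+c_0)+(\sbb+c_0)^2=R^2\sin^2\theta$, which we parametrize by
\[
\sa=-c_0-R\cos(\omega+\theta/2),\qquad \sbb=-c_0+R\cos(\omega-\theta/2).
\]
Then $\sss=(4\sin\omega-2)/5$, resp.\ $\sss=(3\sin\omega-5)/7$. From $XY=x_0^2(1+(\sss+1)/(\sa\sbb))$ we get, in both models,
\begin{equation}\label{eq:mult}
\mathsf m(\omega):=XY-t^2=(x_0^2-t^2)\,\frac{\sin\omega+1}{\sin\omega+\cos4\phi}.
\end{equation}

Let $\mathbb S$ be the closed strip $|\re\omega|\le\theta/2$. On $\mathbb S$ we have $\re\cos(\omega\pm\theta/2)\ge\cos\theta\cosh(\im\omega)$, and $R\cos\theta>\max(c_0,\frac12-c_0)$. Thus $\re\sa<-1/2$ and $\re\sbb>0$. It follows that $X$ and $Y$ are bounded and holomorphic on $\mathbb S$, with
\[
|X|<x_0<|Y|,\qquad |Y|-x_0\ge c\,e^{-|\im\omega|}.
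\]
Moreover $X$ is real on the left edge of $\mathbb S$, and $Y$ is real on the right edge. At the point $\omega_*=2\phi-\pi/2$ of $\mathbb S$ we have $(X,Y)=(0,1)$.

\subsection{A boundary value problem}
Define
\begin{align*}
N(k)&=\frac{2\sinh k(\pi-\frac32\phi)+2\cosh k(\pi-4\phi)\,\sinh\frac32k\phi}{\sinh k\pi},\\
\cE(\omega)&=\exp\int_0^\infty\Big(\frac2{\theta k^2}-\frac{N(k)\cosh k(\theta/2-\omega)}{k\sinh k\theta}\Big)dk.
\end{align*}
The function $N$ is even, decays exponentially, and satisfies $N(0)=2$. So $\cE$ is holomorphic and has no zero in a neighborhood of $\mathbb S$.

\begin{lem}\label{lem:E}
The function $\cE$ is real on the right edge of $\mathbb S$, and $\cE/\mathsf m$ is real on the left edge. Uniformly on $\mathbb S$, we have $\cE(\omega)=\overline{\cE(\bar\omega)}\sim e^{\ii\nu(\theta/2-\omega)}$ as $\im\omega\to+\infty$. Finally,
\begin{equation}\label{eq:Estar}
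\cE(\omega_*)^2=\nu\,\frac{(2\sin\phi)^4}{2-2\cos\theta}\,e^{-3\Omega(\phi)}.
\end{equation}
\end{lem}

\begin{proof}
The claims about the right edge and about conjugation are clear. Factor \eqref{eq:mult} into sines of half-angles, and use $\frac12\cot\frac z2=\int_0^\infty\frac{\sinh k(\pi-z)}{\sinh k\pi}dk$ for $0<\re z<2\pi$. This gives, on $\mathbb S$,
\[
\frac{\mathsf m'}{\mathsf m}(\omega)=\int_0^\infty\frac{2\sinh k(\frac\pi2-\omega)+2\cosh k(\pi-4\phi)\sinh k(\frac\pi2+\omega)}{\sinh k\pi}\,dk.
\]
At $\omega=-\theta/2+\ii y$, both $\mathsf m'/\mathsf m$ and $\cE'/\cE$ thus have real part $\int_0^\infty N(k)\cos ky\,dk$. So the argument of $\cE/\mathsf m$ is constant on the left edge, and $\cE/\mathsf m$ is real at $y=0$.

Write $\theta/2-\omega=\xi-\ii y$ with $0\le\xi\le\theta$, and let $y\to+\infty$. By the Riemann--Lebesgue lemma, the real part of $\log\cE$ is $\int_0^\infty\frac{2(1-\cos ky)}{\theta k^2}dk+o(1)=\nu y+o(1)$. Its imaginary part is the Dirichlet integral $\int_0^\infty N(k)\frac{\sinh k\xi}{\sinh k\theta}\frac{\sin ky}k\,dk$, which tends to $\nu\xi$. Both limits are uniform in $\xi$.

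For \eqref{eq:Estar}, note that $\theta/2-\omega_*=\pi-7\phi/2$. The addition formulas give
\begin{multline*}
\frac{N(k)\cosh k(\pi-\frac72\phi)}{\sinh k\theta}=\frac32\cdot\frac{\sinh k\phi+\sinh2k\phi}{\sinh k\pi\sinh k\theta}+\frac{\coth k\theta-\coth k\pi}2\\
+\frac{2\cosh k(\pi-2\phi)+\cosh k\theta-\cosh k(\pi-2\theta)}{\sinh k\pi}.
\end{multline*}
Divide each of the three terms by $k$, subtract its double pole at $0$, and integrate. The first gives $\frac32\Omega(\phi)$. The second gives $-\frac12\log\nu$, by Frullani's formula applied to $\coth k-1/k$. The third gives $-2\log(2\sin\phi)+\log(2\sin\frac\theta2)$, because
\[
\int_0^\infty\Big(\frac{\cosh ka}{k\sinh k\pi}-\frac1{\pi k^2}\Big)dk=-\log\Big(2\cos\frac a2\Big)\qquad(|a|<\pi).
\]
The sum of the three is $-\log\cE(\omega_*)$.
\end{proof}

Put
\[
D_0=\sigma^2\sin\theta\;\Gamma(\nu+1)\Big(\frac R{2\sigma\sin\theta}\Big)^\nu\cE(\omega_*).
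\]

\begin{lem}\label{lem:bvp}
Consider series with real coefficients
\[
\cH=\sum_{x,y\ge0}x_0^{y-x}\big(U(x,y)+O(\jp{(x,y)}^{\nu-1/2})\big)X^xY^{-y},\qquad \cB(Y)=\sum_{y\ge0}O(x_0^y\jp y^\nu)\,Y^{-y},
\]
and a real power series $\cA(X)$ converging for $|X|<x_0$. Assume that
\begin{equation}\label{eq:kernel}
(\Phi-1)\,\cH=\varrho_1\,\cA(X)+\varrho_2\,\cB(Y)
\end{equation}
for $|X|<x_0<|Y|$, where $\varrho_1,\varrho_2\in\R(X,Y)$ are regular and nonzero at $(x_0,x_0)$. Assume also that on the curve $\Phi=1$ we have $\varrho_1/\varrho_2=(XY-t^2)\,Q_1(X)/Q_2(Y)$, with $Q_1,Q_2$ real rational functions, and $Q_2$ having neither zero nor pole in $x_0\le|Y|<\infty$. Then
\[
\cB(1)=\frac{\Theta}{2\varrho_2(x_0,x_0)}\cdot\frac{Q_2(x_0)}{Q_2(1)}\cdot D_0 .
\]
\end{lem}

\begin{proof}
Substituting the parametrization in \eqref{eq:kernel} gives $Q_2(Y)\cB(Y)=-\mathsf m\,Q_1(X)\cA(X)$ on $\mathbb S$. So $f=Q_2(Y)\cB(Y)/\cE$ is holomorphic on $\mathbb S$ and, by Lemma~\ref{lem:E}, real on both edges. Since $\cB(Y)=O((|Y|-x_0)^{-\nu-1})$, we have $f=O(e^{|\im\omega|})$. By Schwarz reflection, $f$ extends to an entire function of period $2\theta$ with the same bound. Its Fourier modes are the $e^{\ii k\nu\omega}$, $k\in\Z$, and $\nu>1$. Hence $f$ is a constant.

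We identify this constant by letting $\eps\to0^+$. The value $Y=x_0e^\eps$ is taken on the right edge, and the value $X=x_0e^{-\eps}$ on the left edge, in both cases at a height $y>0$ with $e^{y}\sim2/(R\eps)$. By Lemma~\ref{lem:E}, $\cE\sim e^{\nu y}$ on the right edge and $\cE\sim-e^{\nu y}$ on the left edge, where moreover $\varrho_1\cA=-\varrho_2\cB$. So at the point $(x_0e^{-\eps},x_0e^\eps)$, each of the two terms on the right of \eqref{eq:kernel} equals
\[
\Big(\frac{\varrho_2(x_0,x_0)\,f}{Q_2(x_0)}+o(1)\Big)\Big(\frac2{R\eps}\Big)^\nu.
\]
At the same point $\Phi-1\sim\Theta\sigma^2(1-\cos\theta)\eps^2$, and
\[
\cH\sim\iint_{\R_+^2}U(x,y)\,e^{-\eps(x+y)}dx\,dy=\frac{\Gamma(\nu+1)\cot(\theta/2)}{(\sigma\sin\theta)^\nu}\,\eps^{-\nu-2}.
\]
Comparing the two sides determines $f$, and $\cB(1)=f\,\cE(\omega_*)/Q_2(1)$.
\end{proof}

\subsection{Application to the two models}
All functions below are extended by zero outside their domain, unless stated otherwise. Harmonicity of $V$ reads
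\begin{equation}\label{eq:harm}
h_e(x,y)=t\,h_o(x,y-1)+f(x,y),\qquad h_o(x,y)=t\,h_e(x+1,y)+f(x,y)
\end{equation}
for $x,y\ge0$, where $f(x,y)$ is the weighted sum of $h$ over the face-steps from $(x,y)$. This sum is the same in both modes. In the $S$-model we first extend $h$ from $\mathcal Q_S$ to the quadrant by $h_e(0,y)=t\,h_o(0,y-1)$; then \eqref{eq:harm} follows by isolating the first step of a block. The form of the face-steps gives
\begin{align*}
f(x,y)-f(x-1,y)-f(x,y+1)+f(x-1,y+1)&=t\,h_e(x,y+1)+t\,h_o(x-1,y)&&(P),\\
f(x,y)-f(x-1,y)-f(x,y+1)&=(h_e+h_o)(x-1,y+1)&&(S).
\end{align*}

Let $\cH_e,\cH_o,F$ be the series of $h_e,h_o,f$ in the monomials $X^xY^{-y}$. Let $\cA(X)=\sum_xh_e(x,0)X^x$ and $\cB(Y)=\sum_yh_e(0,y)Y^{-y}$. We have $f(x,0)=h_e(x,0)$, and in the $S$-model $h_e(0,0)=0$. The relations above become
\[
\cH_e=\frac tY\cH_o+F,\qquad\cH_o=\frac tX(\cH_e-\cB)+F,\qquad F=\sF_{ee}\cH_e+\sF_{eo}\cH_o-\varrho_0\,\sF_{ee}\,\cA,
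\]
where $\varrho_0=(1+t-X)/t$ in the $P$-model and $\varrho_0=(1+t+2X)/X$ in the $S$-model. Eliminating $F$ and $\cH_e$, we get
\begin{equation}\label{eq:forward}
(\Phi-1)\,\cH_o=\Big(1+\frac tX\Big)\varrho_0\,\sF_{ee}\,\cA+\frac tX(1-\sF_{ee})\,\cB.
\end{equation}
On the curve $\Phi=1$ we have, in the $P$-model and the $S$-model respectively,
\begin{equation}\label{eq:ratio}
\frac{GY}{1-GY}=\frac{XY-t^2}{(X+t)^2},\qquad\frac H{1-H}=\frac{XY-t^2}{(X+t)(Y+t)}.
\end{equation}
Finally, \eqref{eq:Estar} gives
\begin{equation}\label{eq:CD}
C_0D_0^2=\sigma^2\sin\theta\;\frac{(2\sin\phi)^4}{2-2\cos\theta}\,\Big(\frac{R^2}{8\sigma^2\sin^2\theta}\Big)^\nu\Lambda(\phi).
\end{equation}

\begin{proof}[Proof of the formula for $\kappa$]
By \eqref{eq:ratio}, Lemma~\ref{lem:bvp} applies to \eqref{eq:forward} with $Q_2=1$ and $\varrho_2(x_0,x_0)=5/9$. So $\cB(1)=\frac32D_0$. Equation \eqref{eq:harm} at the origin reads $h_e(0,0)=t(\cB(1)-h_e(0,0))$, whence $h_e(0,0)=\frac3{11}D_0$.

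For the reversed walk, put $g(x,y)=t\sum_{i,j\ge0}(h_e^*+h_o^*)(x+i,y-j)$. Harmonicity of $V^*$ reads
\[
h_e^*(x,y)=t\,h_o^*(x-1,y)+g(x,y-1),\qquad h_o^*(x,y)=t\,h_e^*(x,y+1)+g(x+1,y).
\]
Let $\cH_e^*,\cH_o^*,F^*$ be the series of $h_e^*,h_o^*,g$ in the monomials $X^yY^{-x}$ (note the exchange of the coordinates). Let $\cA^*=\sum_yg(0,y)X^y$ and $\cB^*=\sum_xh_e^*(x,0)Y^{-x}$. Then
\[
\cH_e^*=\frac tY\cH_o^*+XF^*,\quad\cH_o^*=\frac tX(\cH_e^*-\cB^*)+Y(F^*-\cA^*),\quad F^*=G(\cH_e^*+\cH_o^*)-\frac{Y\cA^*}{1-Y}.
\]
Elimination gives
\[
(\Phi-1)\,\cH_o^*=\frac{1+t-(1+2t)X}{t}\,GY\,\cA^*+\frac tX(1-GX)\,\cB^*.
\]
By \eqref{eq:ratio} with $X$ and $Y$ exchanged, Lemma~\ref{lem:bvp} applies with $Q_2=(Y+t)^2/Y$ and $\varrho_2(x_0,x_0)=5/9$. Thus
\[
\sum_xh_e^*(x,0)=\cB^*(1)=\frac32\cdot\frac{75}{121}\,D_0 .
\]
By \eqref{eq:kappa}, $\kappa=\frac{675}{2662}C_0D_0^2$. The three factors preceding $\Lambda$ in \eqref{eq:CD} are $\sqrt7/4$, $7/2$ and $(1024/6125)^\nu$, which gives the formula.
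\end{proof}

\begin{proof}[Proof of the formula for $\kappa'$]
Lemma~\ref{lem:bvp} applies to \eqref{eq:forward} with $Q_2=Y+t$ and $\varrho_2(x_0,x_0)=21/32$. So $\cB(1)=\frac7{19}D_0$. By \eqref{eq:harm},
\[
h_e(0,y+1)=t\,h_o(0,y),\qquad h_o(0,0)=t\,h_e(1,0),\qquad h_e(1,0)=\sum_{y\ge1}(h_e+h_o)(0,y).
\]
Hence $h_o(0,0)=(1+t)\cB(1)-t\,h_o(0,0)$. That is, $h_o(0,0)=\cB(1)$ and $h_e(0,1)=t\,\cB(1)$.

For the reversed walk we use a symmetry. For a point $(x,y,j)$ of the quadrant, let $k_j(x,y)$ be the weighted sum of $h^*$ over the starting points of all runs of face-steps ending at $(x,y,j)$, the empty run included. Harmonicity of $V^*$ says that $h^*$ is $t$ times the value of $k$ one SE step earlier. So $k$ equals its own weighted sum over the predecessors by a single step. The step set of the $S$-model is invariant under time reversal combined with the exchange of $x$ and $y$. Therefore $(x,y)\mapsto k_j(y,x)$ satisfies \eqref{eq:harm}.

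At $X=Y=x_0$, the runs ending in a given mode have total weight $1/(1-2H)=4/3$, with exponential tails. So \eqref{eq:VU} gives
\[
k_j(x,y)=x_0^{x-y}\Big(\tfrac43U(x,y)+O(\jp{(x,y)}^{\nu-1/2})\Big).
\]
The computation made for $h$ therefore applies to $\frac34k_j(y,x)$, and yields $k_e(1,0)=\frac43\,t\cdot\frac7{19}D_0$. No face-step ends on the line $y=0$, so $h_e^*(1,0)=k_e(1,0)$. By \eqref{eq:kappa},
\[
\kappa'=\Big(\frac{19}{16}\Big)^2\cdot\frac43\cdot\Big(\frac7{19}\Big)^2C_0D_0^2=\frac{49}{192}\,C_0D_0^2.
\]
The three factors preceding $\Lambda$ in \eqref{eq:CD} are $\sqrt5/3$, $40/3$ and $(19683/137200)^\nu$. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} R. Ba\~nuelos and R. G. Smits. Brownian motion in cones. \emph{Probab. Theory Related Fields} 108 (1997), 299--319.

\bibitem{BRS} A. Bostan, K. Raschel and B. Salvy. Non-D-finite excursions in the quarter plane. \emph{J. Combin. Theory Ser. A} 121 (2014), 45--63.

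\bibitem{BFR} M. Bousquet-M\'elou, \'E. Fusy and K. Raschel. Plane bipolar orientations and quadrant walks. \emph{S\'em. Lothar. Combin.} 81 (2020). arXiv:1905.04256.

\bibitem{DW} D. Denisov and V. Wachtel. Random walks in cones. \emph{Ann. Probab.} 43 (2015), 992--1044.

\bibitem{DZ} D. Denisov and K. Zhang. Markov chains in the domain of attraction of Brownian motion in cones. arXiv:2309.16311.

\bibitem{EM} D. Eppstein and E. Mumford. Steinitz theorems for orthogonal polyhedra. In \emph{Proc. 26th Symposium on Computational Geometry} (2010), 429--438.

\bibitem{FIM} G. Fayolle, R. Iasnogorodski and V. Malyshev. \emph{Random Walks in the Quarter Plane}, 2nd ed. Springer, 2017.

\bibitem{Fe} S. Felsner. Geodesic embeddings and planar graphs. \emph{Order} 20 (2003), 135--150.

\bibitem{FNS} \'E. Fusy, E. Narmanli and G. Schaeffer. Enumeration of corner polyhedra and 3-connected Schnyder labelings. \emph{Electron. J. Combin.} 30(2) (2023), P2.17. arXiv:2202.09172.

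\bibitem{GLL} I. Grama, R. Lauvergnat and \'E. Le Page. Conditioned local limit theorems for random walks defined on finite Markov chains. arXiv:1707.06129.

\bibitem{HH} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem{KMSW} R. Kenyon, J. Miller, S. Sheffield and D. B. Wilson. Bipolar orientations on planar maps and $\mathrm{SLE}_{12}$. \emph{Ann. Probab.} 47 (2019), 1240--1269.

\bibitem{Pa} J. S. Padhi. Solutions to five challenge problems in enumerative and algorithmic combinatorics, with an account of the human--machine methodology employed. arXiv:2608.11290.

\bibitem{Ra} K. Raschel. Random walks in the quarter plane, discrete harmonic functions and conformal mappings. \emph{Stochastic Process. Appl.} 124 (2014), 3147--3178.

\bibitem{Va} N. Th. Varopoulos. Potential theory in conical domains. \emph{Math. Proc. Cambridge Philos. Soc.} 125 (1999), 335--384.

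\end{thebibliography}

\end{document}
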